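\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\divT}{\operatorname{div}_T}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\begin{document}

\title[The Michael-Simon and Allard inequality]
{The Michael-Simon and Allard inequality from a weighted Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Sobolev inequality of Michael-Simon and Allard, in every dimension and codimension and with an explicit constant. It consists of two applications of an $L^1$ Hardy inequality, joined by the triangle inequality and Tonelli's theorem. It needs no covering theorem, differential inequality, coarea formula, or truncation, and no auxiliary PDE or transport problem. In dimension two it reduces to an argument of Simon and Topping. The same integration by parts also gives the Hardy inequalities of Cabr\'e and Miraglio, one of them with a better constant.
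\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this article is to show that the Sobolev inequality on submanifolds of Euclidean space follows directly from a Hardy inequality. The two are treated side by side by Cabr\'e and Miraglio~\cite{CM}, who prove the first with the Besicovitch covering theorem and the second with one integration by parts. We will see that this integration by parts is enough for both, once a monotone weight is inserted in it.

Throughout, $M$ is a smooth $n$-dimensional submanifold of $\R^N$ without boundary. It may be compact or not, and need not be complete. We write $\nabla_T$ for its tangential gradient, $\cH$ for its mean curvature vector, and $H=\abs{\cH}$; our conventions are in Appendix~\ref{app}. The volume of the unit ball of $\R^n$ is $\omega_n$. The following result is, for $N=n+1$, Theorem~1.1 of~\cite{CM}.

\begin{theorem}[Allard~\cite{A}, Michael-Simon~\cite{MS}]\label{thm_sobolev}
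Let $1\leq p<n$ and $p^*=np/(n-p)$. There is a constant $C=C(n,p)$ such that every $\varphi\in C^1_c(M)$ satisfies
\begin{equation}\label{sobolev}
\lVert\varphi\rVert_{L^{p^*}(M)}^p\leq C\int_M\big(\abs{\nabla_T\varphi}^p+\abs{H\varphi}^p\big)\,dV.
\end{equation}
\end{theorem}

All the difficulty lies in the case $p=1$, which we prove in the following form.

\begin{theorem}\label{thm_endpoint}
Let $n\geq2$ and $C_n=\big(2^{n-2}(n-1)\big)^{\frac{n-1}{n}}(n\omega_n)^{-\frac1n}$. For every Lipschitz function $u\geq0$ with compact support in $M$,
\begin{equation}\label{endpoint}
\left(\int_M u^{\frac{n}{n-1}}\,dV\right)^{\frac{n-1}{n}}\leq C_n\int_M\abs{\nabla_Tu-u\cH}\,dV.
\end{equation}
In particular, for every smooth domain $E$ with compact closure in $M$,
\begin{equation}\label{isop}
\abs{E}^{\frac{n-1}{n}}\leq C_n\Big(\operatorname{Per}(E)+\int_E H\,dV\Big).
\end{equation}
\end{theorem}

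Let us recall the known proofs. Those in~\cite{A,MS,CM} start from the monotonicity formula, use it to select a good radius at each point, and add up the resulting local estimates with a covering theorem. A further argument on level sets then leads to~\eqref{sobolev}. Castillon~\cite{Cas} and Brendle and Eichmair~\cite{BE} use optimal transport, while Brendle~\cite{Br} solves a Neumann problem and applies the ABP method. These proofs rest on an existence and regularity theory and on a Jacobian estimate. In return, \cite{Br,BE} reach the sharp constant in codimension at most two. Further sharp results have been obtained recently by Han and Xu~\cite{HX}, Case and Mengesha~\cite{CaM}, and Xu and Zhu~\cite{XZ}. Anisotropic versions are proved by Firester and Tsiamis~\cite{FT} and, through entropy estimates along the heat flow, by De~Philippis, Gennaioli, Pigati, and Rindler~\cite{DGPR}. Our aim is only simplicity. The constant $C_n$ is not sharp, although it does not depend on $N$ and is smaller than the constant $4^{n+1}\omega_n^{-1/n}$ of~\cite{MS}.

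The closest earlier work is Leon Simon's proof of $2\pi\abs{E}\leq\operatorname{Per}(E)^2$ on two-dimensional minimal surfaces, and its extension by Topping to arbitrary surfaces; see~\cite{Choe,Top}. With $d\mu=u\,dV$ and $d\sigma=\abs{\nabla_Tu-u\cH}\,dV$, that argument combines the two bounds
\[
2\pi u(y)\leq U(y):=\int_M\frac{d\sigma(x)}{\abs{x-y}}
\qquad\text{and}\qquad
\int_M\frac{d\mu(y)}{\abs{x-y}}\leq\sigma(M)
\]
to get $2\pi\int u^2\,dV\leq\int U\,d\mu\leq\sigma(M)^2$. For $n\geq3$ the kernel of $U$ is $\abs{x-y}^{1-n}$, and the same steps end at $\iint\abs{x-y}^{2-n}d\sigma\,d\sigma$, which $\sigma(M)$ does not control.

Our proof integrates $U^{\frac{1}{n-1}}=U\cdot U^{-\frac{n-2}{n-1}}$ in place of $U$. Seen from any point $x$, the second factor lies below a nondecreasing function of $\abs{x-y}$. Such a weight costs nothing in Hardy's inequality, and it cancels the kernel $\abs{x-y}^{2-n}$. To our knowledge this step is new. The pointwise bound of $u$ by $U$ is a classical form of the monotonicity formula, and the Hardy inequality without the weight is contained in \cite[Theorem~3.1]{CM}. We prove both below.

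We also recover the Hardy inequalities of~\cite{CM}, in any codimension. Let $x_\perp$ be the component of the position vector normal to $M$, and set
\[
w=\abs{x_\perp}^2/\abs{x}^2.
\]
On a hypersurface with unit normal $\nu_M$, we have $w=(x\cdot\nu_M)^2/\abs{x}^2$.

\begin{theorem}[Cabr\'e-Miraglio~\cite{CM}]\label{thm_hardy}
For $p\geq1$, $0\leq a<n$, and $\varphi\in C^1_c(M)$,
\[
\int_M(n-a+aw)\frac{\abs{\varphi}^p}{\abs{x}^a}\,dV\leq
\left(\int_M\frac{\abs{\varphi}^p}{\abs{x}^a}\,dV\right)^{\frac{p-1}{p}}
\left(\int_M\frac{\abs{p\nabla_T\varphi-\varphi\cH}^p}{\abs{x}^{a-p}}\,dV\right)^{\frac1p}.
\]
\end{theorem}

For $p=2$ this is \cite[Theorem~1.3]{CM}, since $\abs{2\nabla_T\varphi-\varphi\cH}^2=4\abs{\nabla_T\varphi}^2+\abs{H\varphi}^2$.

\begin{theorem}\label{thm_carron}
Let $n\geq2$ and, for $\varphi\in C^1_c(M)$, set
\[
Q(\varphi)=\int_M\left(\abs{\nabla_T\varphi}^2+\frac{n-2}{2}\,\frac{H\varphi^2}{\abs{x}}
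-\frac{(n-2)^2+(n^2-4)w}{4}\,\frac{\varphi^2}{\abs{x}^2}\right)dV.
\]
Then $Q(\varphi)\geq0$. If $\varphi$ is supported in the ball $B_r(0)\subset\R^N$, then also
\begin{equation}\label{poincare}
\frac{1}{r^2}\int_M\varphi^2\,dV\leq Q(\varphi)+\frac14\int_M\abs{H\varphi}^2\,dV.
\end{equation}
\end{theorem}

The first assertion is the improvement of Carron's inequality~\cite{Car} found in \cite[Theorem~1.4]{CM}. The second is \cite[Theorem~1.6]{CM}, with $1/r^2$ in place of $1/(2r^2)$.

\subsection{Structure of the paper}
Section~\ref{sec_sobolev} contains the whole proof of Theorems~\ref{thm_sobolev} and~\ref{thm_endpoint}. Theorems~\ref{thm_hardy} and~\ref{thm_carron} are proved in Section~\ref{sec_hardy}, and are not used elsewhere. The appendix recalls the formula of integration by parts.

\section{The Michael-Simon and Allard inequality}\label{sec_sobolev}

Fix a Lipschitz function $u\geq0$ with compact support in $M$, and consider the finite measures
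\[
d\mu=u\,dV\qquad\text{and}\qquad d\sigma=\abs{\nabla_Tu-u\cH}\,dV.
\]
Neither has atoms. The formula of integration by parts~\eqref{ibp} gives
\begin{equation}\label{first_var}
\int_M\divT Z\,d\mu\leq\int_M\abs{Z}\,d\sigma\qquad\text{for every }Z\in C^1(M;\R^N).
\end{equation}
We use it only through the following Hardy inequality.

\begin{proposition}\label{prop}
Let $x\in\R^N$ and $0\leq a<n$, and let $h\in C^1((0,\infty))$ be nonnegative and nondecreasing. Then
\begin{equation}\label{hardy_h}
(n-a)\int_M\frac{h(\abs{x-y})}{\abs{x-y}^a}\,d\mu(y)\leq\int_M\frac{h(\abs{x-y})}{\abs{x-y}^{a-1}}\,d\sigma(y).
\end{equation}
\end{proposition}

\begin{proof}
Multiplying $h$ by nondecreasing cutoffs and using monotone convergence, we may assume that $h$ vanishes near $0$. Let $\rho(y)=\abs{y-x}$ and $Z(y)=h(\rho)\rho^{-a}(y-x)$. Since $\divT(y-x)=n$, $(y-x)\cdot\nabla_T\rho=\rho\abs{\nabla_T\rho}^2$, and $\abs{\nabla_T\rho}\leq1$,
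\begin{equation}\label{div}
\divT Z=\frac{h(\rho)}{\rho^a}\big(n-a\abs{\nabla_T\rho}^2\big)+\frac{h'(\rho)}{\rho^{a-1}}\abs{\nabla_T\rho}^2\geq(n-a)\frac{h(\rho)}{\rho^a}.
\end{equation}
Now apply~\eqref{first_var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_endpoint}]
For $y\in M$ define
\[
U(y)=\int_M\frac{d\sigma(x)}{\abs{x-y}^{n-1}}.
\]
This is finite, because $\sigma$ has bounded density and compact support, and $M$ has dimension~$n$.

\textit{Step 1.} We show that
\begin{equation}\label{pointwise}
n\omega_n\,u(y)\leq U(y)\qquad\text{for all }y\in M.
\end{equation}
Let $B_R(y)$ contain the support of $u$, and let $0<a<n$. The layer cake formula and~\eqref{hardy_h}, centered at $y$ and with $h\equiv1$, give
\[
a\int_0^1\frac{\mu(B_r(y))}{r^n}\,(n-a)r^{n-a-1}\,dr\leq(n-a)\int_M\frac{d\mu(x)}{\abs{x-y}^a}\leq R^{n-a}U(y).
\]
As $a\uparrow n$, the probability measures $(n-a)r^{n-a-1}dr$ on $(0,1)$ concentrate at $r=0$. Since $\mu(B_r(y))/r^n\to\omega_nu(y)$ as $r\to0$, we obtain~\eqref{pointwise}.

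In particular, $u\equiv0$ if $\sigma=0$. By homogeneity we may therefore assume that $\sigma(M)=1$, and then $0<U<\infty$ on $M$.

\textit{Step 2.} Let $\theta=\frac{n-2}{n-1}$. For $x\in M$ and $r>0$ set
\[
h_x(r)=\left(\int_M\frac{d\sigma(z)}{(r+\abs{x-z})^{n-1}}\right)^{-\theta}
\qquad\text{and}\qquad
F_x(r)=\sigma\big(\overline{B}_r(x)\big).
\]
The function $h_x$ is smooth, positive, and nondecreasing. It satisfies
\begin{equation}\label{two_bounds}
U(y)^{-\theta}\leq h_x(\abs{x-y})\quad\text{for }y\neq x,
\qquad\quad
h_x(r)\leq(2r)^{n-2}F_x(r)^{-\theta}.
\end{equation}
The first bound comes from $\abs{y-z}\leq\abs{x-y}+\abs{x-z}$, and the second from restricting the integral to $\overline{B}_r(x)$.

Write $U^{\frac{1}{n-1}}=U\cdot U^{-\theta}$. We use in turn Tonelli's theorem with the first bound in~\eqref{two_bounds}, inequality~\eqref{hardy_h} with $a=n-1$, and the second bound in~\eqref{two_bounds}:
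\begin{equation}\label{chain}
\begin{split}
\int_MU^{\frac{1}{n-1}}\,d\mu
&\leq\int_M\int_M\frac{h_x(\abs{x-y})}{\abs{x-y}^{n-1}}\,d\mu(y)\,d\sigma(x)\\
&\leq\int_M\int_M\frac{h_x(\abs{x-y})}{\abs{x-y}^{n-2}}\,d\sigma(y)\,d\sigma(x)\\
&\leq2^{n-2}\int_M\int_MF_x(\abs{x-y})^{-\theta}\,d\sigma(y)\,d\sigma(x).
\end{split}
\end{equation}

\textit{Step 3.} The last inner integral is at most $n-1$. This is clear if $n=2$, when $\theta=0$. If $n\geq3$, we use a standard property of distribution functions. The set $\{y:F_x(\abs{x-y})\leq t\}$ is a union of concentric balls, each of $\sigma$-measure at most $t$, and so it has $\sigma$-measure at most $t$. By the layer cake formula,
\[
\int_MF_x(\abs{x-y})^{-\theta}\,d\sigma(y)\leq\int_0^\infty\min\{1,\lambda^{-1/\theta}\}\,d\lambda=\frac{1}{1-\theta}=n-1.
\]
Together with~\eqref{pointwise} and~\eqref{chain}, this gives
\[
(n\omega_n)^{\frac{1}{n-1}}\int_Mu^{\frac{n}{n-1}}\,dV\leq\int_MU^{\frac{1}{n-1}}\,d\mu\leq2^{n-2}(n-1),
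\]
which is~\eqref{endpoint}.

To get~\eqref{isop}, take $u=\min\{1,d/\e\}$, where $d$ is the distance within $M$ to $M\setminus E$. As $\e\to0$, $u$ increases to the characteristic function of $E$ and $\int_M\abs{\nabla_Tu}\,dV\to\operatorname{Per}(E)$.\footnote{Proposition~\ref{prop} and Step~1 are also valid for $n=1$, where~\eqref{pointwise} reads $2u\leq\sigma(M)$. Hence~\eqref{isop} holds for curves too, with $C_1=1/2$.}
\end{proof}

The remaining exponents follow by the usual substitution.

\begin{proof}[Proof of Theorem~\ref{thm_sobolev}]
Let $s=p(n-1)/(n-p)\geq1$, so that $sn/(n-1)=p^*$ and $(s-1)p=(p-1)p^*$. By~\eqref{endpoint} with $u=\abs{\varphi}^s$ and H\"older's inequality,
\begin{align*}
\lVert\varphi\rVert_{L^{p^*}}^s
&\leq C_n\int_M\abs{\varphi}^{s-1}\big(s\abs{\nabla_T\varphi}+\abs{H\varphi}\big)\,dV\\
&\leq sC_n\lVert\varphi\rVert_{L^{p^*}}^{s-1}\,\big\lVert\abs{\nabla_T\varphi}+\abs{H\varphi}\big\rVert_{L^p}.
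\end{align*}
Thus~\eqref{sobolev} holds with $C=2^{p-1}(sC_n)^p$.
\end{proof}

\section{Hardy and Hardy-Poincar\'e inequalities}\label{sec_hardy}

Since $\abs{\nabla_T\abs{x}}^2=1-w$, the computation in~\eqref{div} with $h\equiv1$ reads
\begin{equation}\label{div_a}
\divT\frac{x}{\abs{x}^a}=\frac{n-a+aw}{\abs{x}^a}.
\end{equation}
For $0\leq a<n$, this field may be used in~\eqref{ibp} even if $0\in M$. Indeed, cutting it off in $B_\e(0)$ changes both sides by $O(\e^{n-a})$.

The first proof is the one in~\cite{CM}, and we include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm_hardy}]
By~\eqref{div_a} and~\eqref{ibp} with $u=\abs{\varphi}^p$, the left-hand side is at most $\int_M\abs{x}^{1-a}\abs{\varphi}^{p-1}\abs{p\nabla_T\varphi-\varphi\cH}\,dV$. H\"older's inequality finishes the proof.
\end{proof}

For Theorem~\ref{thm_carron}, the argument in~\cite{CM} uses a ground state substitution and a separate weighted Poincar\'e inequality. We use instead the classical vector field method (see, for instance, \cite{Mit,BFT}), in which one field gives both assertions.

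\begin{proof}[Proof of Theorem~\ref{thm_carron}]
Let $k=(n-2)/2$, $c\geq0$, and $Z=kx/\abs{x}^2+cx$. The singular term is present only when $n\geq3$, so $Z$ may be used in~\eqref{ibp}. Take $u=\varphi^2$ there and let $Z_T$ be the tangential part of $Z$. Since $-2\varphi\nabla_T\varphi\cdot Z\leq\abs{\nabla_T\varphi}^2+\varphi^2\abs{Z_T}^2$, we get
\[
\int_M\big(\divT Z-\abs{Z_T}^2-Z\cdot\cH\big)\varphi^2\,dV\leq\int_M\abs{\nabla_T\varphi}^2\,dV.
\]
From~\eqref{div_a} and $\abs{Z_T}^2=(1-w)(k/\abs{x}+c\abs{x})^2$, and because $\cH$ is normal to $M$,
\begin{align*}
\divT Z-\abs{Z_T}^2&=\frac{k^2+k(k+2)w}{\abs{x}^2}+2c+2kcw-c^2(1-w)\abs{x}^2,\\
Z\cdot\cH&\leq\frac{kH}{\abs{x}}+c\abs{x_\perp}H.
\end{align*}
Note that $k(k+2)=(n^2-4)/4$. The choice $c=0$ gives $Q(\varphi)\geq0$. The choice $c=r^{-2}$ gives~\eqref{poincare}, since $c\abs{x_\perp}H\leq c^2w\abs{x}^2+H^2/4$ and $2c-c^2\abs{x}^2\geq r^{-2}$ in $B_r(0)$.
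\end{proof}

\appendix

\section{Tangential derivatives and integration by parts}\label{app}

Let $\tau_1,\dots,\tau_n$ and $\nu_1,\dots,\nu_{N-n}$ be local orthonormal frames, respectively tangent and normal to $M$. For a function $u$ and a field $Z:M\to\R^N$, we set
\[
\nabla_Tu=\sum_i(\partial_{\tau_i}u)\,\tau_i,\qquad
\divT Z=\sum_i\tau_i\cdot\partial_{\tau_i}Z,\qquad
\cH=\sum_j(\divT\nu_j)\,\nu_j.
\]
These do not depend on the frames. On a hypersurface, $H$ is the absolute value of the sum of the principal curvatures, as in~\cite{CM}.

The definitions give $\divT Z=\divT Z_T+Z\cdot\cH$, where $\divT Z_T$ is the Riemannian divergence of the tangential part of $Z$. Applying the divergence theorem on $M$ to $uZ_T$, we find
\begin{equation}\label{ibp}
\int_Mu\,\divT Z\,dV=\int_MZ\cdot(u\cH-\nabla_Tu)\,dV
\end{equation}
for all $Z\in C^1(M;\R^N)$ and $u\in C^1_c(M)$. By mollification in charts, the formula also holds for Lipschitz $u$ with compact support.

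\end{document}
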